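\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.54cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{discussion}[equation]{Discussion}
\newtheorem*{outline}{Outline}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\m}{\mathfrak m}
\newcommand{\BB}{\mathbf B}
\newcommand{\LL}{\mathbf L}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\ps}[1]{[\![#1]\!]}
\DeclareMathOperator{\Tor}{Tor}
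\DeclareMathOperator{\Kos}{Kos}

\begin{document}

\title{The loop homology of homogeneous spaces\\
via a product on the fiberwise bar construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Chas--Sullivan ring of the free loop space of $G/H$, for $G$ a
simply connected compact Lie group and $H$ a closed, connected subgroup, after
inverting $2$ and the torsion primes of the two groups. It is a torsion product
formed from the equivariant homology rings of $\Omega G$ and $\Omega H$. The
additive statement does not require inverting $2$, and both statements extend to
biquotients. The proof realizes the Pontryagin algebras of the based loop spaces
as a family of two-sided bar constructions and identifies their product by
restriction to a maximal torus.
\end{abstract}

The homology of the free loop space $LM$ of a closed, oriented $d$-manifold
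controls the closed geodesics of $M$. Chas and Sullivan~\cite{CS} discovered
that, regraded as $\HH_*(LM)=H_{*+d}(LM)$, it is a graded-commutative ring.
Homogeneous spaces are the natural place to try to compute this ring, since
their ordinary cohomology is so well understood.

Over $\Q$ the computation reduces to algebra by work of F\'elix, Thomas, and
Vigu\'e-Poirrier~\cite{FTV}. With other coefficients it has proceeded one family
at a time: spheres and complex projective spaces~\cite{CJY,Me}, complex Stiefel
manifolds~\cite{Ta}, and Lie groups~\cite{He} are the principal cases. For
symmetric spaces, Ziller~\cite{Zi} found the mod $2$ homology groups by Morse
theory, and Kupper and Stegemeyer~\cite{KS} exhibited many nonzero products. For
flag manifolds over a field of good characteristic, the formality theorem of
Achar and Riche~\cite{AR} reduces the question to Hochschild cohomology of the
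cohomology ring. Over $\Z$, Burfitt and Grbi\'c~\cite{BG} have computed the
cohomology of the free loop space for complete flag manifolds of low rank.
McCleary and Ziller~\cite{MZ} studied the growth of the Betti numbers of
$L(G/H)$ in general, but to our knowledge no formula for general $G/H$ has been
available away from characteristic $0$, even for the additive structure.

For $G/H$ itself there is such a formula. When the torsion primes are inverted,
$H^*(G/H)$ is $\Tor^{H^*(BG)}\bigl(k,H^*(BH)\bigr)$, additively by Gugenheim and
May~\cite{GM}, and as a ring, if $2$ is inverted too, by Franz~\cite{Fr}.
Carlson~\cite{Ca} extended the ring isomorphism to biquotients. Our result is
the counterpart of these theorems in string topology, under the same hypotheses
on the coefficients. In the statement, $H^H_*(\Omega G)$ is the homology of
$\Omega G$ equivariant for the conjugation action of $H$, in the completed form
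of Definition~\ref{def:equiv}.

\begin{theorem}\label{thm:main}
Let $G$ be a simply connected compact Lie group, $H$ a closed, connected
subgroup, and $k$ a subring of $\Q$ in which the torsion primes of $G$ and $H$
are invertible. There is an isomorphism of graded $k$-modules
\[
\HH_*\bigl(L(G/H);k\bigr)\;\cong\;
\Tor^{\,H^*(BG)\,\otimes\, H^H_*(\Omega H)}
\bigl(H^H_*(\Omega G),\,H^*(BH)\bigr).
\]
If $2$ is invertible in $k$, it can be taken to be an isomorphism of rings.
\end{theorem}

\noindent
Here $H^*(BG)$ acts on the first argument by restriction and on the second
through its augmentation to $k$, and $H^H_*(\Omega H)$ acts through the maps
$\Omega G\leftarrow\Omega H\to *$. Every simply connected compact homogeneous
space has the form $G/H$ above. Theorem~\ref{thm:koszul} gives a chain-level
version, which covers biquotients and coefficients in any commutative
$k$-algebra. The equivariant homology of a loop group is known in terms of root
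data~\cite{BFM,YZ}, and for quotients of $\SU(n)$ by tori we write the answer
out in Section~\ref{sec:ex}. The examples there show that the ring statement
fails at $2$, and that at odd primes the answer can differ from the Hochschild
cohomology of Cartan's model. We do not treat the torsion primes or the
Batalin--Vilkovisky operator.

The method comes from~\cite{Ca}. One puts a chain-level product on a two-sided
bar construction whose three arguments are commutative only up to homotopy, and
then controls the error in that product by an injective restriction to a maximal
torus. We apply this to the span
$C_*(\Omega G)\leftarrow C_*(\Omega H)\to k$, whose bar construction is the
Pontryagin algebra of $\Omega(G/H)$. The appendix to~\cite{Ca}, by Carlson and
Franz, constructs such products by explicit formulas for homotopy Gerstenhaber
algebras. Since we need a coherent family of them over $BH$, we obtain ours from
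the Thom construction.

The main difference from the case of cochains is that the error term does not
vanish on the torus. It cannot, because the Pontryagin ring is usually not
commutative. We show that it is the Hessian of a power series, and that an error
of this kind is absorbed by a change of coordinates once one takes global
sections over $G/H$.

Several other ideas are borrowed. The description of products by bilinear forms
is due to Strickland~\cite{St} and Jeanneret and W\"uthrich~\cite{JW}. Quotient
rings were built as Thom spectra over Lie groups by Basu, Sagave, and
Schlichtkrull~\cite{BSS} and by Hopkins and Lurie~\cite{HL}. The Hessian governs
the cup product on the Hochschild cohomology of a complete intersection, by
Buchweitz and Roberts~\cite{BR}. The map
$H^H_*(\Omega H)\to H^H_*(\Omega G)$ belongs to Teleman's picture of gauge
theory~\cite{Te}, and Devalapurkar~\cite{De} has used it to describe the
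equivariant homology of based loop spaces of spherical varieties.

\begin{outline}
The argument is arranged as follows.
\begin{itemize}
\item Section~\ref{sec:alg} fixes conventions and collects classical facts.
\item Section~\ref{sec:twist} introduces twists, their logarithms, and the bar
constructions they define.
\item Section~\ref{sec:sub} replaces the loop homology algebra by a base change
of a quotient by a regular sequence.
\item Section~\ref{sec:torus} computes the commutator form of that quotient on a
maximal torus.
\item Section~\ref{sec:iso} removes the form and proves Theorem~\ref{thm:main}.
\item Section~\ref{sec:ex} contains examples.
\item Appendix~\ref{sec:app}, which depends only on Notation~\ref{not:alg},
proves what we need about products on regular quotients.
\end{itemize}
\end{outline}

\section{Algebras, local systems, and loop groups}\label{sec:alg}

The material of this section is standard. Throughout, $k$ is a subring of $\Q$
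and is the default coefficient ring. Gradings are homological, so $H^i$ lies in
degree $-i$. Tensor products of complexes are derived.

\begin{notation}\label{not:alg}
A complex is \emph{even} if its homology lies in even degrees. An evenly graded
commutative $k$-algebra is regarded as an $E_\infty$-algebra with zero
differential. For an $E_\infty$-$k$-algebra $R$, an \emph{$R$-ring} is an
associative, unital monoid in the homotopy category of $R$-modules.

For variables $z=(z_i)$ of even degrees, $k\ps z$ is the graded ring whose
elements of degree $n$ are the formal sums of monomials of degree $n$. A family
of series without constant terms is again a coordinate system if its linear part
is invertible.

For elements $g=(g_a)$ of an evenly graded commutative ring $Q$, the
\emph{Koszul algebra} $\Kos(Q;g)$ is $Q\otimes\Lambda[\zeta_a]$ with
$d\zeta_a=g_a$. Up to isomorphism it is unchanged when $g$ is multiplied by an
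invertible homogeneous matrix.
\end{notation}

A \emph{local system} $\mathcal L$ on a space $X$ is a functor from $X$ to the
derived $\infty$-category of $k$, and $C^*(X;\mathcal L)$ is its limit. We call
$X$ \emph{even} if it is simply connected and $H_*(X)$ is free, of finite type,
and concentrated in even degrees. If $X$ and the stalks of $\mathcal L$ are
even, then the Serre spectral sequence collapses. The homology of
$C^*(X;\mathcal L)$ then has a complete filtration with associated graded
$H^*(X)\otimes H_*(\mathcal L_x)$. If $H^*(X)=k[x]$, then $C^*(X;k\ps z)$ is an
$E_\infty$-algebra with homology $k\ps{x,z}$.

\begin{proposition}[{\cite{CJ,Kl,GS}}]\label{prop:CS}
For a closed, oriented manifold $M$, the algebra
\[
\LL(M)=C^*\bigl(M;\ m\mapsto C_*(\Omega_mM)\bigr)
\]
of sections of the local system of Pontryagin algebras has homology ring
$\HH_*(LM)$. The same holds with coefficients in a commutative $k$-algebra $k'$,
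for which the algebra of sections is $\LL(M)\otimes k'$.
\end{proposition}

The \emph{torsion primes} of a compact, connected Lie group $K$ are the primes
$p$ for which $H_*(K;\Z)$ has $p$-torsion.

\begin{proposition}[{\cite{Bo,Bt}}]\label{prop:classical}
Suppose the torsion primes of $K$ are invertible in $k$. Then $H^*(BK)$ is a
polynomial ring on $\operatorname{rk}K$ generators $c_i$ of even degree, and
$H_*(\Omega K)$ is a polynomial ring over $k[\pi_1K]$ on generators of positive
even degree. If $I$ is its augmentation ideal, the double cohomology suspensions
$\sigma^2c_i$ form a basis of the dual of $I/I^2$.
\end{proposition}

By \emph{standard generators} of $H_*(\Omega K)$ we mean polynomial generators
of positive degree together with the elements $e^\lambda-1$, where the
$\lambda\in\pi_1K$ lift a basis of $\pi_1K$ modulo torsion. The torsion subgroup
has order invertible in $k$, so averaging over it is an idempotent. On the
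corresponding factor of $H_*(\Omega K)$, the standard generators form a regular
sequence generating the augmentation ideal.

\begin{definition}\label{def:equiv}
For a homomorphism $\rho\colon U\to K$, let $H^U_*(\Omega K)$ be the homology of
\[
C^*\bigl(BU;\ x\mapsto C_*(\Omega^2_{\rho(x)}BK)\bigr).
\]
\end{definition}

This is the homology of the homotopy fixed points of the conjugation action on
$C_*(\Omega K)$. It is an augmented commutative $H^*(BU)$-algebra, and is a
completion of the usual equivariant homology of the affine Grassmannian. If the
torsion primes of $U$ and $K$ are invertible, standard generators lift to its
augmentation ideal, and we use the same name for the lifts.

\section{Twists and bar constructions}\label{sec:twist}

In this section we produce maps from double loop spaces to strictly commutative
algebras. They take the place of the formality maps of~\cite{Fr,Ca}.

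\begin{definition}
A \emph{coefficient algebra} is a commutative algebra $S=k\oplus\m$,
concentrated in even nonnegative degrees, which is the inverse limit of a tower
of quotients in which $\m$ is nilpotent. Let $\gl(S)$ be the fiber of the map of
spectra of units $\gl_1S\to\gl_1k$. Its homotopy groups are $1+\m_0$ in degree
$0$ and $\m_i$ in degree $i>0$. A \emph{twist} on $X$ with values in $S$ is a
map
\[
\omega\colon X\longrightarrow \Tw(S)=\Omega^\infty\Sigma^2\gl(S).
\]
Twists can be added, pulled back in $X$, and pushed forward in $S$.
\end{definition}

We use two facts about units. First, for a trivial square-zero extension
$S\oplus N$ with $N$ connective, the fiber of $\gl_1(S\oplus N)\to\gl_1S$ is
$N$, through $n\mapsto 1+n$~\cite[\S11]{Ro}. Hence a twist with values in
$k\ps w$ has a \emph{linear part} $\sum a_iw_i$, with $a_i\in H^{|w_i|+2}(X)$,
obtained by reducing modulo $\m^2$.

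Second, over $\Q$ there is a natural equivalence of spectra $\gl(S)\simeq\m$
inducing the power series logarithm on the degree-$0$ cohomology of
spaces~\cite[\S2]{Re}. If $H^*(X)=k[x]$, a twist with values in $k\ps w$
therefore has a \emph{logarithm}
\[
\log\omega\in\Q\ps{x,w}
\]
of degree $-2$. It is additive and natural, and is congruent to the linear part
modulo $(w)^2$. Twists with rational values are classified by their logarithms.

\begin{lemma}\label{lem:twist}
Let $X$ be even with $H^*(X)=k[x]$, and let $S=k\ps w$, with finitely many
variables in each degree.
\begin{enumerate}
\item[(i)] Every class $\sum a_iw_i$ is the linear part of a twist.
\item[(ii)] For every twist $\omega$, the derivatives
$\partial(\log\omega)/\partial w_i$ lie in $k\ps{x,w}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The homotopy groups of the fiber of $\Tw(S)\to\Tw(S/\m^2)$ are $k$-modules
in even degrees. The obstructions to lifting thus lie in odd cohomology groups
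of $X$, which vanish.

(ii) Push $\omega$ forward along the inclusion $S\to S[\delta]/(\delta^2)$ and
along the map $w_i\mapsto w_i+\delta$. The difference of the two twists becomes
trivial on setting $\delta=0$. It therefore comes from a cohomology class of $X$
with coefficients in $\delta S$. The rational image of that class is the
logarithm of the difference, namely
$\delta\cdot\partial(\log\omega)/\partial w_i$.
\end{proof}

\begin{definition}\label{def:thom}
Let $\omega$ be a twist on a simply connected space $X$. For each $x\in X$, the
map $\omega-\omega(x)$ is pointed at $x$, naturally in $x$. Looping it twice
gives a map of local systems of augmented algebras
\[
\theta_\omega\colon C_*(\Omega^2_xX)\longrightarrow S,
\]
the \emph{transgression}. Looping it once gives a loop map
$\Omega_xX\to B\GL_1S$. Its Thom spectrum, the colimit of the corresponding
local system of invertible $S$-modules, is an associative
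$S$-algebra~\cite{AB}. The underlying module is the two-sided bar
construction~\cite{ABGHR}
\[
\Theta(X,\omega)_x=\BB\bigl(S,\,C_*(\Omega^2_xX),\,k\bigr).
\]
These algebras form a local system $\Theta(X,\omega)$ on $X$.
\end{definition}

The construction commutes with extension of scalars in $S$. A map
$g\colon X'\to X$ induces a map of algebras
$\Theta(X',g^*\omega)\to g^*\Theta(X,\omega)$. A nullhomotopy of $\omega$
identifies $\Theta(X,\omega)$ with $S\otimes C_*(\Omega_xX)$. Finally, the
composite of $\theta_\omega$ with the unit $S\to\Theta(X,\omega)$ factors
through the augmentation, as a map of local systems.

\begin{definition}\label{def:basic}
Let $K$ be as in Proposition~\ref{prop:classical}. A \emph{basic twist} on $BK$
is a twist with values in $k\ps w$, where $|w_i|=-|c_i|-2$, whose linear part is
$\sum c_iw_i$.
\end{definition}

Basic twists exist by Lemma~\ref{lem:twist}. Modulo $\m^2$, the transgression of
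one sends $a\in I$ to $\sum\langle\sigma^2c_i,a\rangle w_i$. By
Proposition~\ref{prop:classical}, it therefore sends standard generators to a
coordinate system. If $K$ is simply connected, then all $w_i$ have positive
degree, and the transgression is an equivalence of local systems
$C_*(\Omega^2_xBK)\to k[w]$.

\section{Substitution for the based loop space}\label{sec:sub}

\begin{notation}\label{not:setup}
From now on $G$ is a simply connected compact Lie group and $U\le G\times G$ is
a closed, connected subgroup, with projections $\rho_1,\rho_2$. We assume that
$U$ acts freely on $G$ by $(a,b)\cdot g=agb^{-1}$, and that the torsion primes
of $G$ and $U$ are invertible in $k$. The orbit space $M$ is a simply connected
closed manifold. It is the homotopy pullback of
$BU\to BG\times BG\leftarrow BG$, and we write $\pi\colon M\to BU$ for the
projection. Taking $U=H\times 1$ gives $G/H$.

Write $H^*(BG)=k[c]$ and $H^*(BU)=k[x]$. Fix basic twists $\omega_G$ on $BG$ and
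$\omega_U$ on $BU$, with values in $k[u]$ and $k\ps v$ respectively. Put
\[
Q=k\ps{x,u},\qquad f_i=\rho_1^*c_i-\rho_2^*c_i,\qquad
\omega=\rho_1^*\omega_G-\rho_2^*\omega_G,\qquad
\tilde\omega=\omega-\omega_U.
\]
The twist $\tilde\omega$ has values in $k\ps{u,v}$. Fix also standard generators
$h=(h_j)$ of $H^U_*(\Omega U)$.
\end{notation}

\begin{proposition}\label{prop:sub}
There is an equivalence of algebras
\[
\LL(M)\simeq C^*\bigl(BU;\Theta(BU,\omega)\bigr)\otimes_{C^*(BU)}C^*(M).
\]
\end{proposition}

\begin{proof}
The twist $\mathrm{pr}_1^*\omega_G-\mathrm{pr}_2^*\omega_G$ is canonically null
on the diagonal of $BG\times BG$, so $\pi^*\omega$ is null. We get maps of local
systems of algebras on $M$,
\[
C_*(\Omega_mM)\longrightarrow k[u]\otimes C_*(\Omega_mM)
\simeq\Theta(M,\pi^*\omega)_m\longrightarrow\Theta(BU,\omega)_{\pi(m)}.
\]
We claim the composite is an equivalence. It is a map of connective modules over
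$C_*(\Omega M)$, and $\Omega M$ is connected. So it is enough to check this
after applying $-\otimes_{C_*(\Omega M)}k$.

The source then becomes $k$. The target becomes the Thom spectrum of the
descended local system on the homotopy orbit space of $\Omega M$ acting on
$\Omega BU$, which is the fiber $\Omega BG$ of $\pi$. This local system is the
difference of the two nullhomotopies of the twist on that fiber, one coming from
the base point and one from the diagonal. It is thus $\Omega\omega_G$, up to the
orientation of loops. Its Thom spectrum is $k[u]\otimes_{C_*(\Omega G)}k$, and
this is $k$, generated by the unit, because $\theta_{\omega_G}$ is an
equivalence. This proves the claim.

Now write $\mathcal L=\Theta(BU,\omega)$. The fiber of $\pi$ is a finite
complex, so $C^*(M;\pi^*\mathcal L)=C^*(BU;\mathcal L\otimes\pi_*k)$. As $BU$ is
simply connected, $\pi_*k$ is a finite iterated extension of shifts of the
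constant local system. Hence the multiplicative map
$C^*(BU;\mathcal L)\otimes_{C^*(BU)}C^*(M)\to C^*(M;\pi^*\mathcal L)$ is an
equivalence.
\end{proof}

We next exhibit each tensor factor as a base change of a \emph{regular
quotient}, in the sense of Appendix~\ref{sec:app}. Set
\[
R_1=C^*(BU;k\ps{u,v}),\qquad F_1=C^*\bigl(BU;\Theta(BU,\tilde\omega)\bigr).
\]

\begin{lemma}\label{lem:graph}
There are series $\varphi_j\in Q$ without constant term such that
\[
H_*(F_1)=k\ps{x,u,v}/(v_j-\varphi_j)\cong Q.
\]
The families $\varphi$ and $\theta_\omega(h)$ differ by an invertible matrix
over $Q$. Moreover,
$F_1\otimes_{k[v]}k\simeq C^*\bigl(BU;\Theta(BU,\omega)\bigr)$ as algebras.
\end{lemma}

\begin{proof}
Setting $u=0$ turns $\tilde\omega$ into $-\omega_U$. So the images of the
standard generators of $H_*(\Omega U)$ complete $u$ to a coordinate system of
$k\ps{u,v}$. Torsion elements of $\pi_1U$ map to $1$, since $1+\m_0$ is
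torsion-free. It follows that $k[u]\to\Theta(BU,\tilde\omega)$ is an
equivalence on stalks. Thus $Q\to H_*(F_1)$ is an isomorphism, and we let
$\varphi_j$ be the image of $v_j$. Restriction to a stalk shows that it has no
constant term.

The classes $\theta_{\tilde\omega}(h_j)$ vanish in $H_*(F_1)$, because the $h_j$
lie in the augmentation ideal. Hence
$\theta_{\tilde\omega}(h)=P\cdot(v-\varphi)$ for a matrix $P$ over
$k\ps{x,u,v}$. Both families complete $(x,u)$ to a coordinate system, so $P$ is
invertible. Setting $v=0$ gives the second assertion.

For the third, $k$ is a perfect $k[v]$-module, so $-\otimes_{k[v]}k$ commutes
with sections. It turns $\tilde\omega$ into $\omega$.
\end{proof}

Introduce variables $y_i$ with $|y_i|=|c_i|$, and write $R[y]=R\otimes k[y]$.

\begin{lemma}\label{lem:second}
There is a regular quotient $F_2$ of $C^*(BU)[y]$ by the sequence $(y_i-f_i)$
with $F_2\otimes_{k[y]}k\cong C^*(M)$ as $C^*(BU)$-modules. If $2$ is
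invertible, $F_2$ can be chosen commutative and the isomorphism multiplicative.
\end{lemma}

\begin{proof}
Let $A=C^*(BG\times BG)$ and $\delta_i=c_i\otimes1-1\otimes c_i$. By
Proposition~\ref{prop:quot}(i), there is a regular quotient $E$ of $A[y]$ by
$(y_i-\delta_i)$, commutative if $2$ is invertible. Both $E\otimes_{k[y]}k$ and
$C^*(BG)$ are regular quotients of $A$ by $(\delta_i)$. By
Proposition~\ref{prop:quot}(ii) they are isomorphic as modules, and as rings if
$2$ is invertible. Put $F_2=C^*(BU)\otimes_AE$ and apply the Eilenberg--Moore
equivalence $C^*(M)\simeq C^*(BU)\otimes_AC^*(BG)$.
\end{proof}

\begin{discussion}\label{disc:F}
Put $R=R_1[y]$ and $F=F_1\otimes_{C^*(BU)}F_2$. We list the variables and series
together as
\[
(w_a)=(v,y),\qquad (g_a)=(\varphi,f),\qquad e_a=w_a-g_a.
\]
Then $F$ is a regular quotient of $R$ by $(e_a)$, with homology $Q$. The results
of this section give
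\begin{equation}\label{eq:basechange}
\LL(M)\cong F\otimes_{k[w]}k
\end{equation}
in the derived category of $k$, and as $k$-rings if $2$ is invertible. In that
case $F_2$ is commutative and commutes with $F_1$ in $F$. So the commutator form
$b_F$ of Definition~\ref{def:form} vanishes whenever one of its arguments is
some $y_i-f_i$.
\end{discussion}

\section{Restriction to a maximal torus}\label{sec:torus}

In this section $2$ is invertible in $k$. We compute the remaining entries of
$b_F$. For a cocharacter $\lambda$ of a torus $T$, write $\partial_\lambda$ for
the corresponding directional derivative on $H^*(BT;\Q)=\Q[t]$.

\begin{lemma}\label{lem:hessian}
There is a constant $\kappa\in\Z[\frac12]$ with the following property. Let
$\eta$ be a twist on $BT$ with values in $\Q\ps z$ and logarithm $W$. Let $E$ be
an even $C^*(BT;\Q\ps z)$-ring receiving a map of such rings from
$C^*\bigl(BT;\Theta(BT,\eta)\bigr)$. Then each $\partial_\lambda W$ vanishes in
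$H_*(E)$, and
\[
b_E(\partial_\lambda W,\partial_{\lambda'}W)
=\kappa\,\partial_\lambda\partial_{\lambda'}W.
\]
\end{lemma}

\begin{proof}
We begin with a universal case. Let $S_0=\Z[\frac12]\ps{z_1,z_2,\dots}$ with
$|z_n|=2n-2$. Let $s$ generate $H^2(BS^1)$, and choose a pointed twist $\eta_0$
on $BS^1$ with linear part $\sum z_ns^n$. Its Thom algebra $\Theta_0$ at the
base point is the cone of $\epsilon-1$ on $S_0$, where the monodromy $\epsilon$
is $1+z_1$ modulo $z_1^2$. So $H_*(\Theta_0)=S_0/(z_1)$, which in degree $2$ is
free on $z_2$. Define $\kappa$ by
\[
b_{\Theta_0}(z_1,z_1)=2\kappa z_2.
\]
Write $\log\eta_0=\sum a_ns^n$. The $a_n$ are coordinates on
$\Q\ps{z_1,z_2,\dots}$. For degree reasons, $a_1/z_1$ and $a_2/z_2$ are series
in $z_1$ with constant term $1$. After extending scalars to this ring, we thus
have $a_1=0$ and $b(a_1,a_1)=2\kappa a_2$ in the homology of $\Theta_0$.

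Now let $\eta$ be as in the statement. Since $C^*(BT;\Q)$ is a free
$E_\infty$-algebra, $C^*(BT;\Q\ps z)$ is equivalent to $\Q\ps{t,z}$ as an
$E_\infty$-algebra. Its connective cover $S_1$ is a coefficient algebra over
$\Q$, and $\Tw(S_1)$ is the $1$-connected cover of
$\mathrm{Map}\bigl(BT,\Tw(\Q\ps z)\bigr)$. Using the group structure of $BT$,
define a pointed twist $\eta_\lambda$ on $BS^1$ with values in $S_1$ by
\[
\eta_\lambda(p)(q)=\eta\bigl(\lambda(p)+q\bigr)-\eta(q).
\]
Evaluation at $q$ takes $\eta_\lambda$ to a restriction of the pointed map
defining $\Theta(BT,\eta)_q$, naturally in $q$. So the Thom algebra of
$\eta_\lambda$ maps to $C^*\bigl(BT;\Theta(BT,\eta)\bigr)$, and hence to $E$.

The logarithm of $\eta_\lambda$ is $W(t+s\lambda)-W(t)$. Therefore
$\eta_\lambda$ is the pushforward of $\eta_0$ along the homomorphism
$a_n\mapsto\partial_\lambda^nW/n!$. By naturality of the commutator form,
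$\partial_\lambda W$ vanishes in $H_*(E)$ and
$b_E(\partial_\lambda W,\partial_\lambda W)=\kappa\,\partial_\lambda^2W$.
Polarization finishes the proof.
\end{proof}

By a \emph{vector field} on $Q$ we mean a homogeneous $Q$-linear combination of
the partial derivatives in $x$ and $u$.

\begin{proposition}\label{prop:form}
There are vector fields $D_a$ on $Q$ such that, for all $a$ and $b$,
\[
b_F(e_a,e_b)\equiv D_ag_b+D_bg_a \pmod{(g)}.
\]
\end{proposition}

\begin{proof}
Write $\ell_G(c,u)$, $\ell_U(x,v)$, and $\ell(x,u)$ for the logarithms of
$\omega_G$, $\omega_U$, and $\omega$. Then $W=\ell-\ell_U$ is the logarithm of
$\tilde\omega$. Abbreviate $\partial_p=\partial/\partial x_p$.

Let $T$ be a maximal torus of $U$. Extend the values of $\tilde\omega$ to
$\Q\ps{u,v}$, and let $E$ be the algebra of sections over $BT$ of the pullback
of $\Theta(BU,\tilde\omega)$. As in Lemma~\ref{lem:graph},
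$H_*(E)=\Q\ps{t,u}$. There are ring maps
\[
F_1\longrightarrow E\longleftarrow C^*\bigl(BT;\Theta(BT,\tilde\omega)\bigr),
\]
and the first is injective in homology.

We have $\partial_\lambda W=\sum_p(\partial_\lambda x_p)\,\partial_pW$. As
$\lambda$ runs through a basis, the matrix $(\partial_\lambda x_p)$ has nonzero
determinant, because the $x_p$ are algebraically independent in $\Q[t]$. Since
$H_*(E)$ is a domain, Lemma~\ref{lem:hessian} first gives
\begin{equation}\label{eq:crit}
(\partial_pW)(x,u,\varphi)=0 .
\end{equation}
The first-order terms in $\partial_\lambda\partial_{\lambda'}W$ then vanish in
$H_*(E)$. Cancelling the same matrix twice, we obtain
\begin{equation}\label{eq:hess}
b_E(\partial_pW,\partial_qW)=\kappa\,(\partial_p\partial_qW)(x,u,\varphi).
\end{equation}

Set $m_{pj}=(\partial_p\partial_{v_j}\ell_U)(x,\varphi)$. By
Lemma~\ref{lem:twist}(ii), this matrix has entries in $Q$. Its constant term is
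the identity. Hence
\[
X_j=\sum_p(m^{-1})_{jp}\,\partial_p
\]
is a vector field on $Q$, with no denominators.

By~\eqref{eq:crit}, $\partial_pW\equiv-\sum_jm_{pj}(v_j-\varphi_j)$ modulo the
square of the ideal $(v-\varphi)$. Differentiating~\eqref{eq:crit} in $x_q$
gives
$(\partial_p\partial_qW)(x,u,\varphi)=\sum_jm_{pj}\,\partial_q\varphi_j$.
Substitute both into~\eqref{eq:hess} and cancel $m$. The result is
\begin{equation}\label{eq:vv}
b_F(v_i-\varphi_i,\,v_j-\varphi_j)=\kappa\,X_i\varphi_j .
\end{equation}
This holds at first in $H_*(E)$, and then in $Q$ by injectivity. The left side
is symmetric in $i$ and $j$, so it also equals
$\frac\kappa2(X_i\varphi_j+X_j\varphi_i)$.

Differentiating~\eqref{eq:crit} in $u_r$ gives
$\partial_{u_r}\varphi_j=X_j(\partial_{u_r}\ell)$. By Lemma~\ref{lem:twist}(ii),
$\partial_{u_r}\ell_G$ lies in $k\ps{c,u}$, and it is congruent to $c_r$ modulo
$(u)$. Since $\ell=\ell_G(\rho_1^*c,u)-\ell_G(\rho_2^*c,u)$, taking difference
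quotients yields $\partial_{u_r}\ell=\sum_in_{ri}f_i$, where $n$ is a matrix
over $Q$ congruent to the identity modulo $(u)$. The vector fields
$Y_i=\sum_r(n^{-1})_{ir}\,\partial_{u_r}$ therefore satisfy
\begin{equation}\label{eq:vy}
Y_i\varphi_j\equiv X_jf_i\pmod{(f)},\qquad Y_if_{i'}=0 .
\end{equation}

Take $D_a=\frac\kappa2X_j$ when $w_a=v_j$, and $D_a=-\frac\kappa2Y_i$ when
$w_a=y_i$. The claim follows from~\eqref{eq:vv}, \eqref{eq:vy}, and the last
sentence of Discussion~\ref{disc:F}.
\end{proof}

\section{The isomorphisms}\label{sec:iso}

We now compare $F$ with the strictly commutative algebra $Q$. They need not be
isomorphic over all the variables, but by~\eqref{eq:basechange} only the
variables $w$ matter.

\begin{proposition}\label{prop:remove}
There is an isomorphism $F\otimes_{k[w]}k\cong\Kos(Q;g)$ in the derived category
of $k$. If $2$ is invertible, there is one of $k$-rings.
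\end{proposition}

\begin{proof}
Suppose first that $2$ is invertible. We may assume that the congruence of
Proposition~\ref{prop:form} is an equality. Indeed, $w_a$ lifts $g_a$ to
$H_*(R)$, so the two sides of the congruence have symmetric lifts which agree
modulo $(w)$. By Proposition~\ref{prop:quot}, $F$ is isomorphic to the
ring~\eqref{eq:twisted} built from the first lift. That formula gives the same
product for both lifts after base change to $R\otimes_{k[w]}k$. So we can
replace $F$ by the ring built from the second.

Write $z=(x,u)$ and let $z'$ be a second copy of these variables. There are maps
of $E_\infty$-algebras over $k[w]$,
\[
R\longrightarrow\tilde R=C^*(BU;k\ps{u,v,z'})[y]
\longleftarrow R'=k\ps{v,z'}[y].
\]
Let $F'=k\ps{z'}$ be the commutative quotient of $R'$ by the elements
$e'_a=w_a-g_a(z')$. In $H_*(\tilde R)=k\ps{z,z',v}[y]$, the elements $e'_a$ and
$\delta_p=z_p-z'_p$ form a regular sequence. They generate an ideal $J$ with
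quotient $Q$, and
\[
e_a\equiv e'_a-\sum_p\frac{\partial g_a}{\partial z_p}\,\delta_p\pmod{J^2}.
\]
By Proposition~\ref{prop:quot}(i), there is a regular quotient $\tilde F$ of
$\tilde R$ by this sequence whose commutator form is given by
\[
b(e'_a,e'_b)=0,\qquad b(\delta_p,\delta_q)=0,\qquad b(e'_a,\delta_p)=-D_az_p .
\]
Bilinearity gives $b(e_a,e_b)=D_ag_b+D_bg_a=b_F(e_a,e_b)$.

Proposition~\ref{prop:quot}(ii) now provides a map of $R$-rings $F\to\tilde F$
and a map of $R'$-rings $F'\to\tilde F$. Both are isomorphisms in homology, so
$F\cong F'$ as $k[w]$-rings. Resolving $k$ by the Koszul algebra on $w$
identifies $F'\otimes_{k[w]}k$ with $\Kos(Q;g)$.

If $2$ is not invertible, take any regular quotient $\tilde F$ by the same
sequence and use the module maps of Proposition~\ref{prop:quot}(ii).
\end{proof}

It remains to express the answer without reference to twists.

\begin{definition}\label{def:theta}
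Choose standard generators $u$ of $H^G_*(\Omega G)$. They identify that ring
with $k\ps{c,u}$, and $H^U_*(\Omega G\times\Omega G)$ with $k\ps{x,u,u'}$. Let
\[
\theta\colon H^U_*(\Omega U)\longrightarrow k\ps{x,u}
\]
be the map induced by
$\gamma\mapsto\bigl(\rho_1\gamma,(\rho_2\gamma)^{-1}\bigr)$, followed by the
substitution $u'=u$.
\end{definition}

\begin{theorem}\label{thm:koszul}
Let $M$ and $k$ be as in Notation~\ref{not:setup}. For any choice of standard
generators $u$ and $h$, there is an isomorphism
\[
\LL(M)\cong\Kos\bigl(k\ps{x,u};\ \theta(h),\ \rho_1^*c-\rho_2^*c\bigr)
\]
in the derived category of $k$, which is multiplicative if $2$ is invertible in
$k$. For any commutative $k$-algebra $k'$, the homology of this Koszul algebra
tensored with $k'$ is $\HH_*(LM;k')$, as a ring if $2$ is invertible in $k$.
\end{theorem}

\begin{proof}
The transgression of $\omega_G$ is an isomorphism
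$H^G_*(\Omega G)\to k\ps{c,u}$, and so singles out standard generators. For
these, $\theta=\theta_\omega$. The isomorphism then follows
from~\eqref{eq:basechange}, Proposition~\ref{prop:remove}, and
Lemma~\ref{lem:graph}.

Other generators $\bar u$ are related to these by a substitution
$u=\psi(c,\bar u)$. Let $\bar\theta$ be the map they define, and let
$\alpha\colon k\ps{x,u}\to k\ps{x,\bar u}$ be the isomorphism
$u\mapsto\psi(\rho_1^*c,\bar u)$. Then $\alpha\theta(h_j)$ and $\bar\theta(h_j)$
arise from the same series in $(x,u,u')$. The only difference is that $u'$ is
replaced by $\psi(\rho_1^*c,\bar u)$ in the first and by
$\psi(\rho_2^*c,\bar u)$ in the second. They are thus congruent modulo $(f)$,
and the two Koszul algebras are isomorphic.

The last assertion follows from Proposition~\ref{prop:CS}, since the Koszul
algebra is torsion-free over $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
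Take $U=H\times1$. Then $k\ps{x,u}=H^H_*(\Omega G)$, the map $\theta$ is induced
by the inclusion of $H$, and $f_i$ is the restriction of $c_i$.

The idempotent averaging over the torsion of $\pi_1H$ lifts to the complete ring
$H^H_*(\Omega H)$. It has augmentation $1$, so it maps to $1$ in the domains
$H^*(BH)$ and $H^H_*(\Omega G)$. On the factor it defines, $h$ is a regular
sequence with quotient $H^*(BH)$, as one sees on the associated graded ring. The
Koszul algebra on $(h,c)$ over this factor tensored with $H^*(BG)$ is therefore
a multiplicative projective resolution of $H^*(BH)$. Tensoring it with
$H^H_*(\Omega G)$ gives the algebra of Theorem~\ref{thm:koszul}.
\end{proof}

\section{Examples}\label{sec:ex}

Let $G=\SU(n)$. Bott's generating map $\mathbb{CP}^{n-1}\to\Omega\UU(n)$ sends a
line to the loop rotating that line~\cite{Bt}. It is $\UU(n)$-equivariant. Let
$b_0,\dots,b_{n-1}$ be the images of the equivariant homology classes dual to
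the powers of the Chern class of the tautological line bundle. Then the
$u_j=b_j/b_0$, of degree $2j$, are standard generators for $\SU(n)$. Put
\[
b(t)=1+u_1t+\dots+u_{n-1}t^{n-1}.
\]
Over the diagonal torus, the $i$th coordinate line has class $b_0\,b(t_i)$. So a
cocharacter $\lambda$ of $\SU(n)$, viewed as a fixed loop, has class
$\prod_ib(t_i)^{\lambda_i}$.

Now let $U$ be a torus with cocharacter basis $(\lambda_j)$. Let $\rho_1$ and
$\rho_2$ have weights $\alpha_i$ and $\beta_i$ in $H^2(BU)$. The algebra of
Theorem~\ref{thm:koszul} is
$k\ps{x,u}\otimes\Lambda[\zeta_2,\dots,\zeta_n]\otimes\Lambda[\xi_j]$, with
\begin{equation}\label{eq:SU}
d\zeta_i=e_i(\alpha)-e_i(\beta),\qquad
d\xi_j=\prod_{i=1}^n
\frac{b(\alpha_i)^{\alpha_i(\lambda_j)}}{b(\beta_i)^{\beta_i(\lambda_j)}}-1,
\end{equation}
where $e_i$ now denotes the $i$th elementary symmetric polynomial. There are no
torsion primes. So~\eqref{eq:SU} gives the loop homology groups over $\Z$ and
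the loop product over $\Z[\frac12]$.

\begin{example}
For the manifold $\mathrm{Fl}_n$ of complete flags in $\mathbb C^n$, take the
$\lambda_j$ to be the simple coroots. The $d\zeta_i$ form a regular sequence.
After rescaling the $\xi_j$ by units, we find that $\HH_*(L\mathrm{Fl}_n)$ is
the homology of
\[
H^*(\mathrm{Fl}_n)[u_1,\dots,u_{n-1}]\otimes\Lambda[\xi_1,\dots,\xi_{n-1}],
\qquad d\xi_j=\sum_ru_r\,(x_j^r-x_{j+1}^r).
\]
For $n=2$ this is $\Z[x,u]/(x^2)\otimes\Lambda[\xi]$ with $d\xi=2xu$, in
agreement with~\cite{CJY}. The ring $\HH_*(LS^2;\F_2)$ has a class of degree $1$
with nonzero square~\cite{Me}, whereas odd classes in a Koszul algebra square to
zero. So the multiplicative part of Theorem~\ref{thm:koszul} fails unless $2$ is
inverted.
\end{example}

\begin{example}
Let $p$ be an odd prime and $M=\SU(2p)/S^1$, where the circle has the weights
$1$ and $-1$, each $p$ times. Modulo $p$, the total Chern class is
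$(1-x^2)^p=1-x^{2p}$. So $d\zeta_{2p}=-x^{2p}$ and the other $\zeta_i$ are
cycles, while
\[
d\xi=\bigl(b(x)/b(-x)\bigr)^p-1\equiv 2u_1^px^p\pmod{p,\ x^{2p}}.
\]
Writing $\eta$ for the class of $x^p\xi$, we obtain a ring isomorphism
\[
\HH_*(LM;\F_p)\cong
\frac{\F_p[x,u_1,\dots,u_{2p-1}]\otimes\Lambda[\eta]}
     {(x^{2p},\ u_1^px^p,\ x^p\eta)}
\otimes\Lambda[\zeta_2,\dots,\zeta_{2p-1}].
\]
The mod $p$ Cartan model of $M$ is quasi-isomorphic to its cohomology
$\F_p[x]/(x^{2p})\otimes\Lambda[\zeta_2,\dots,\zeta_{2p-1}]$. The Hochschild
cohomology of that algebra is given additively by the same complex with
$d\xi=0$, and is strictly larger. The nonlinear terms in~\eqref{eq:SU} therefore
cannot be omitted.
\end{example}

\appendix
\section{Products on regular quotients}\label{sec:app}

The results here are variants of those of Strickland~\cite{St} and Jeanneret and
W\"uthrich~\cite{JW}. We prove them in the form used above. Let $R$ be an even
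$E_\infty$-$k$-algebra. For $g\in H_*(R)$, write $R/g$ for the cone of
multiplication by $g$, and $\beta\colon R/g\to\Sigma^{|g|+1}R$ for the
projection to the top cell.

Let $F$ be an even $R$-ring with product $\mu$, and let $I_F$ be the kernel of
$H_*(R)\to H_*(F)$. For $g\in I_F$ the unit extends to a map
$j_g\colon R/g\to F$, uniquely because $F$ is even.

Now let $g,g'\in I_F$. The module $R/g\otimes_RR/g'$ has two odd cells between
its bottom and top cells. So a map from it to $F$ which vanishes on the bottom
cell has the form $a\cdot(\beta\otimes\beta)$ with $a\in H_*(F)$. The element
$a$ is unique, because the top cell is attached to the odd cells by $\pm g$ and
$\pm g'$, which annihilate $H_*(F)$.

\begin{definition}\label{def:form}
The \emph{commutator form} $b_F\colon I_F\times I_F\to H_*(F)$, of degree $2$,
is defined by
\[
(\mu-\mu\tau)(j_g\otimes j_{g'})=b_F(g,g')\cdot(\beta\otimes\beta),
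\]
where $\tau$ interchanges the tensor factors.
\end{definition}

\begin{lemma}
The form $b_F$ is symmetric and $H_*(R)$-bilinear. It is preserved by ring maps
$F\to F'$ lying over maps of $E_\infty$-algebras $R\to R'$.
\end{lemma}

\begin{proof}
Interchanging the factors changes the sign of the commutator. It also changes
the sign of $\beta\otimes\beta$, since the top cells are odd. This gives
symmetry.

Suppose $g=a_1g_1+a_2g_2$ with $g_i\in I_F$. Let $N$ be $R$ with cells attached
along $g_1$ and $g_2$. There is a map $R/g\to N$ under $R$ given by $(a_1,a_2)$
on top cells, and $j_g$ factors through it by uniqueness. The commutator on
$N\otimes_RR/g'$ factors through the two top cells, with components
$b_F(g_i,g')$. This gives bilinearity.

Naturality follows from the uniqueness of the maps $j_g$.
\end{proof}

Assume from now on that $H_*(R)$ is a domain, and let $g_1,\dots,g_n$ be a
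regular sequence in it. A \emph{regular quotient} of $R$ by this sequence is an
$R$-ring $F$ whose unit induces an isomorphism $H_*(R)/(g)\cong H_*(F)$.

We use the following facts from~\cite[\S3]{St}. Each $R/g_a$ admits an
associative, unital product $\mu_a$, which can be chosen commutative if $2$ is
invertible. The composite of $\beta$ with the unit is a derivation of $\mu_a$
and squares to zero.

\begin{proposition}\label{prop:quot}
\leavevmode
\begin{enumerate}
\item[(i)] Regular quotients by $(g_a)$ exist. If $2$ is invertible, there is a
commutative one, and every symmetric matrix over $H_*(R)/(g)$ with entries of
degrees $|g_a|+|g_b|+2$ is the matrix $\bigl(b_F(g_a,g_b)\bigr)$ of one.
\item[(ii)] Let $F$ be a regular quotient by $(g_a)$, and let $F'$ be an even
$R$-ring in whose homology the $g_a$ vanish. There is a unital $R$-module map
$F\to F'$. It can be chosen multiplicative if $2$ is invertible and each
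$b_{F'}(g_a,g_b)$ is the image of $b_F(g_a,g_b)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The tensor product $N=R/g_1\otimes_R\dots\otimes_RR/g_n$, with the tensor
product multiplication $\mu$, is a regular quotient. It is commutative if the
$\mu_a$ are, and we now assume this. The derivations of the factors give
anticommuting odd derivations $Q_a$ of $N$ with $Q_a^2=0$. Lift the given matrix
to a symmetric matrix $(s_{ab})$ over $H_*(R)$, and set
\begin{equation}\label{eq:twisted}
\mu_s=\mu\circ\Phi,\qquad
\Phi=\prod_{a,b}\bigl(1+\tfrac12s_{ab}\,Q_a\otimes Q_b\bigr).
\end{equation}
This product is unital because the $Q_a$ annihilate the unit.

Write $\Phi_{ij}$ for $\Phi$ acting on factors $i$ and $j$ of $N^{\otimes3}$.
These operators commute. The derivation property and $Q_a^2=0$ give
\[
\Phi(\mu\otimes1)=(\mu\otimes1)\Phi_{13}\Phi_{23},\qquad
\Phi(1\otimes\mu)=(1\otimes\mu)\Phi_{12}\Phi_{13}.
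\]
So both triple products for $\mu_s$ equal the triple product for $\mu$ composed
with $\Phi_{12}\Phi_{13}\Phi_{23}$, and $\mu_s$ is associative.

On $R/g_a\otimes_RR/g_b$, the difference $\mu_s-\mu$ is
$\frac12s_{ab}(\beta\otimes\beta)$. The commutator form is therefore
$\frac12(s_{ab}+s_{ba})=s_{ab}$.

(ii) Multiplying the maps $j_a=j_{g_a}$ in order gives unital module maps
$j\colon N\to F$ and $j'\colon N\to F'$. The first is an equivalence. We take
$j'j^{-1}$.

Suppose $2$ is invertible and the forms agree, and let $s_{ab}\in H_*(R)$ lift
their common values. In either ring, the following identities hold:
\begin{align*}
\mu(j_a\otimes j_b)&=\mu(j_b\otimes j_a)\tau+s_{ab}\,(\beta\otimes\beta),\\
\mu(j_a\otimes j_a)&=j_a\mu_a+\tfrac12s_{aa}\,(\beta\otimes\beta).
\end{align*}
The first is the definition of the form. For the second, the difference
$\mu(j_a\otimes j_a)-j_a\mu_a$ vanishes on the bottom cell, so it is a multiple
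of $\beta\otimes\beta$. Since $\mu_a$ is commutative, antisymmetrizing
identifies the coefficient.

Using associativity and these identities, one can rewrite any product of the
$j_a$ as a sum of products in strictly increasing order. The process terminates,
since each step either removes an inversion or shortens a word. It depends only
on the $\mu_a$ and $s_{ab}$. It thus yields a single map
$\nu\colon N\otimes_RN\to N$ with $\mu_F(j\otimes j)=j\nu$ and
$\mu_{F'}(j'\otimes j')=j'\nu$. Hence $j'j^{-1}$ is multiplicative.
\end{proof}

{\footnotesize
\begin{thebibliography}{ABGHR14}

\bibitem[AR16]{AR}
P.~Achar and S.~Riche.
Modular perverse sheaves on flag varieties, II: Koszul duality and formality.
\emph{Duke Math. J.} 165, 2016.

\bibitem[ABGHR14]{ABGHR}
M.~Ando, A.~Blumberg, D.~Gepner, M.~Hopkins, and C.~Rezk.
An $\infty$-categorical approach to $R$-line bundles, $R$-module Thom spectra,
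and twisted $R$-homology. \emph{J. Topol.} 7, 2014.

\bibitem[AB19]{AB}
O.~Antol\'in-Camarena and T.~Barthel.
A simple universal property of Thom ring spectra. \emph{J. Topol.} 12, 2019.

\bibitem[BSS20]{BSS}
S.~Basu, S.~Sagave, and C.~Schlichtkrull.
Generalized Thom spectra and their topological Hochschild homology.
\emph{J. Inst. Math. Jussieu} 19, 2020.

\bibitem[BFM05]{BFM}
R.~Bezrukavnikov, M.~Finkelberg, and I.~Mirkovi\'c.
Equivariant homology and $K$-theory of affine Grassmannians and Toda lattices.
\emph{Compos. Math.} 141, 2005.

\bibitem[Bor53]{Bo}
A.~Borel.
Sur la cohomologie des espaces fibr\'es principaux et des espaces homog\`enes de
groupes de Lie compacts. \emph{Ann. of Math.} 57, 1953.

\bibitem[Bot58]{Bt}
R.~Bott. The space of loops on a Lie group. \emph{Michigan Math. J.} 5, 1958.

\bibitem[BR15]{BR}
R.-O.~Buchweitz and C.~Roberts.
The multiplicative structure on Hochschild cohomology of a complete
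intersection. \emph{J. Pure Appl. Algebra} 219, 2015.

\bibitem[BG23]{BG}
M.~Burfitt and J.~Grbi\'c.
The cohomology of free loop spaces of rank $2$ flag manifolds.
\emph{Homology Homotopy Appl.} 25, 2023.

\bibitem[Ca21]{Ca}
J.~D.~Carlson, with an appendix by J.~D.~Carlson and M.~Franz.
The cohomology of biquotients via a product on the two-sided bar construction.
arXiv:2106.02986, 2021.

\bibitem[CS99]{CS}
M.~Chas and D.~Sullivan. String topology. arXiv: math/9911159, 1999.

\bibitem[CJ02]{CJ}
R.~Cohen and J.~D.~S.~Jones.
A homotopy theoretic realization of string topology. \emph{Math. Ann.} 324, 2002.

\bibitem[CJY04]{CJY}
R.~Cohen, J.~D.~S.~Jones, and J.~Yan.
The loop homology algebra of spheres and projective spaces.
In \emph{Progr. Math.} 215, Birkh\"auser, 2004.

\bibitem[De24]{De}
S.~Devalapurkar.
$\mathrm{ku}$-theoretic spectral decompositions for spheres and projective
spaces. Preprint, 2024.

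\bibitem[FTV07]{FTV}
Y.~F\'elix, J.-C.~Thomas, and M.~Vigu\'e-Poirrier.
Rational string topology. \emph{J. Eur. Math. Soc.} 9, 2007.

\bibitem[Fr21]{Fr}
M.~Franz. The cohomology rings of homogeneous spaces. \emph{J. Topol.} 14, 2021.

\bibitem[GS08]{GS}
K.~Gruher and P.~Salvatore.
Generalized string topology operations. \emph{Proc. Lond. Math. Soc.} 96, 2008.

\bibitem[GM74]{GM}
V.~K.~A.~M.~Gugenheim and J.~P.~May.
On the theory and applications of differential torsion products.
\emph{Mem. Amer. Math. Soc.} 142, 1974.

\bibitem[He10]{He}
R.~Hepworth. String topology for Lie groups. \emph{J. Topol.} 3, 2010.

\bibitem[HL17]{HL}
M.~Hopkins and J.~Lurie. On Brauer groups of Lubin--Tate spectra I.
Preprint, 2017.

\bibitem[JW12]{JW}
A.~Jeanneret and S.~W\"uthrich.
Quadratic forms classify products on quotient ring spectra.
\emph{Algebr. Geom. Topol.} 12, 2012.

\bibitem[Kl06]{Kl}
J.~Klein. Fiber products, Poincar\'e duality and $A_\infty$-ring spectra.
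\emph{Proc. Amer. Math. Soc.} 134, 2006.

\bibitem[KS22]{KS}
P.~Kupper and M.~Stegemeyer.
On the string topology of symmetric spaces of higher rank. Preprint, 2022.

\bibitem[MZ87]{MZ}
J.~McCleary and W.~Ziller.
On the free loop space of homogeneous spaces. \emph{Amer. J. Math.} 109, 1987.

\bibitem[Me09]{Me}
L.~Menichi. String topology for spheres. \emph{Comment. Math. Helv.} 84, 2009.

\bibitem[Re06]{Re}
C.~Rezk. The units of a ring spectrum and a logarithmic cohomology operation.
\emph{J. Amer. Math. Soc.} 19, 2006.

\bibitem[Ro09]{Ro}
J.~Rognes. Topological logarithmic structures.
\emph{Geom. Topol. Monogr.} 16, 2009.

\bibitem[St99]{St}
N.~Strickland. Products on $MU$-modules.
\emph{Trans. Amer. Math. Soc.} 351, 1999.

\bibitem[Ta06]{Ta}
H.~Tamanoi.
Batalin--Vilkovisky Lie algebra structure on the loop homology of complex
Stiefel manifolds. \emph{Int. Math. Res. Not.}, 2006.

\bibitem[Te14]{Te}
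C.~Teleman. Gauge theory and mirror symmetry.
In \emph{Proceedings of the ICM, Seoul}, 2014.

\bibitem[YZ11]{YZ}
Z.~Yun and X.~Zhu.
Integral homology of loop groups via Langlands dual groups.
\emph{Represent. Theory} 15, 2011.

\bibitem[Zi77]{Zi}
W.~Ziller. The free loop space of globally symmetric spaces.
\emph{Invent. Math.} 41, 1977.

\end{thebibliography}
}

\end{document}
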